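\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\EE{\mathbb E}
\def\CF{\mathcal F}
\def\CV{\mathcal V}
\def\CA{\mathcal A}
\def\CB{\mathcal B}
\def\CC{\mathcal C}
\def\CE{\mathcal E}
\def\be{\mathbf e}
\def\bM{\mathbf M}

\begin{document}

\title[Dimension-free Sobolev norms on the simplex]{Dimension-free equivalence of Sobolev norms and $K$-functionals on the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the second order operator whose eigenfunctions are the orthogonal polynomials for a Jacobi weight on the $d$-simplex. For every integer $r\ge1$ and $1<p<\infty$, we prove that the graph norm of $L^{r/2}$ in $L^p$ is equivalent to a weighted norm of the $r$-th order derivatives along the edges. All integrable Jacobi weights are allowed, and the constants depend only on $p$ and $r$. This settles the comparison of the two standard $K$-functionals on the simplex for $1<p<\infty$. It also yields Meyer's inequalities of all orders for the Dirichlet process, and a strong converse inequality for Bernstein--Durrmeyer operators that is uniform in the dimension and the weight.
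\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of measuring smoothness on the simplex
$$
\triangle:=\{x\in[0,1]^{d+1}:x_1+\dots+x_{d+1}=1\},\qquad d\ge1,
$$
equipped with the Jacobi weight $\varpi_a(x):=\prod_i x_i^{a_i-1}$, $a_i>0$. Let $\mu_a$ be the probability measure with density proportional to $\varpi_a$, let $\|\cdot\|_p$ be the norm of $L^p(\mu_a)$, and put
$$
\theta:=a_1+\dots+a_{d+1},\qquad \sigma:=1+\theta .
$$
For an edge $e=(i,j)$, $i<j$, set $\partial_e:=\partial_i-\partial_j$ and $\phi_e:=\sqrt{x_ix_j}$. The orthogonal polynomials for $\mu_a$ are the eigenfunctions of
$$
L:=\sum_eL_e,\qquad L_e:=-\varpi_a^{-1}\partial_e\,\varpi_a\phi_e^2\,\partial_e .
$$
The two $K$-functionals in question are
\begin{align*}
K_r(f;t)_p&:=\inf_g\big\{\|f-g\|_p+t^r\|L^{r/2}g\|_p\big\},\\
K_r^*(f;t)_p&:=\inf_g\Big\{\|f-g\|_p+t^r\sum_e\|\phi_e^r\partial_e^rg\|_p\Big\}.
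\end{align*}
The first characterizes weighted best polynomial approximation \cite{X05}, but it is defined through the orthogonal expansion. The second goes back to Berens and Xu \cite{BX} and involves only derivatives. For $1<p<\infty$ they have been compared on the interval by Dai and Ditzian \cite{DD}, and for $r=2$ by Dai, Huang and Wang \cite{DHW}. Feng, Krattenthaler and Xu \cite{FKX}, whose paper is our starting point, treated all $r$ for $p=2$ on the triangle. In these results the constants are allowed to depend on the dimension and the weight.

We prove the comparison for all $d$, $r$, $a$ and $1<p<\infty$, and deduce it from an estimate in which the dimension and the weight play no role. Collect the weighted edge derivatives of order $r$ in the vector
$$
\nabla^rf:=\big(\phi_{e_1}\cdots\phi_{e_r}\,\partial_{e_1}\cdots\partial_{e_r}f\big)_{e_1,\dots,e_r},
$$
measured in the Euclidean norm. Theorem~\ref{thm:main} gives
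\begin{equation}\label{eq:intro}
c^{-1}\big(\|\nabla^rf\|_p+\sigma^{r/2}\|f\|_p\big)\le \|L^{r/2}f\|_p+\sigma^{r/2}\|f\|_p\le c\big(\|\nabla^rf\|_p+\sigma^{r/2}\|f\|_p\big),
\end{equation}
where $c$ \emph{depends only on $p$ and $r$}. The endpoints $p=1,\infty$ must be excluded, since the case $d=r=1$, $a=(\frac12,\frac12)$ is M.~Riesz's inequality for conjugate functions.

For Gaussian measure, estimates of the form \eqref{eq:intro} are Meyer's inequalities \cite{Me}. Dimension-free bounds are also known for first order Riesz transforms under a lower curvature bound \cite{Ba}, for first order transforms of product Jacobi expansions with restricted parameters \cite{NS,Wr}, and for higher order transforms of Laguerre expansions with half-integer parameters \cite{GL}. The measure $\mu_a$ is not a product, and its Bakry--\'Emery curvature is unbounded below as soon as some $a_i<\frac12$. Small parameters are exactly what occurs when $d\to\infty$ with $\theta$ fixed. In that limit $\mu_a$ becomes the Dirichlet process and $L$ becomes the Fleming--Viot operator \cite{EK}, for which the logarithmic Sobolev inequality fails \cite{Sta}. Nevertheless, \eqref{eq:intro} passes to the limit (Corollary~\ref{cor:FV}). We know of no earlier proof of Meyer's inequalities in that setting.

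The proof uses Bernstein--Durrmeyer operators instead of the heat semigroup. They are compositions of two conditional expectations, as in the Gibbs samplers of \cite{DKS}, so martingale inequalities apply in the manner of Stein \cite{St}. The main new point is that differentiating these operators only inserts an explicit likelihood ratio. That ratio is close to an adapted indicator function at all but boundedly many dyadic scales, however small the $a_i$ are.

Section~2 collects what we need about orthogonal expansions and states two vector-valued estimates. Section~3 contains the main results and their proofs. The two estimates are proved in Section~4.

\section{Orthogonal expansions and Bernstein--Durrmeyer operators}

Fix an integer $r\ge1$ and $1<p<\infty$. We write $A\lesssim B$ if $A\le cB$ with $c$ depending only on $p$ and $r$. For a family of functions, $\|(g_k)_k\|_p$ means $\|(\sum_k|g_k|^2)^{1/2}\|_p$. The falling and rising factorials are $[n]_j$ and $(n)_j$. For an $r$-tuple of edges $\be=(e_1,\dots,e_r)$, put $\partial_\be:=\partial_{e_1}\cdots\partial_{e_r}$ and define the multi-index $\nu=\nu(\be)$ by $x^\nu=\phi_{e_1}^2\cdots\phi_{e_r}^2$. Thus $|\nu|=2r$ and $(\nabla^rf)_\be=x^{\nu/2}\partial_\be f$.

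Let $\CV_n(a)$ be the space of orthogonal polynomials of degree $n$ for $\mu_a$. On it, $L$ acts as multiplication by $\lambda_n:=n(n+\theta-1)$; see \cite{DX}. For polynomials $f,g$ and $e=(i,j)$, integration by parts gives
$$
\int \phi_e^2\,(\partial_ef)\,g\,d\mu_a=-\int f\,\big(\phi_e^2\partial_eg+(a_ix_j-a_jx_i)g\big)\,d\mu_a .
$$
The last bracket has degree at most $\deg g+1$. By iteration,
\begin{equation}\label{eq:shift}
\partial_\be\CV_n(a)\subset\CV_{n-r}(a+\nu).
\end{equation}

\begin{lem}\label{lem:L2}
Let $\Lambda(z):=\prod_{k=0}^{r-1}(z-\lambda_k)$. For polynomials $f$ and $g$,
$$
\int\nabla^rf\cdot\nabla^rg\,d\mu_a=\int(\Lambda(L)f)\,g\,d\mu_a .
$$
\end{lem}

\begin{proof}
For $r=1$ this is the definition of $L$; see \cite{GX} for its use in $L^2$ inequalities. Let $f\in\CV_n(a)$ and let $\be$ be a $k$-tuple. By \eqref{eq:shift}, $\partial_\be f$ is an eigenfunction of the operator with parameter $a+\nu$, with eigenvalue $(n-k)(n+k+\theta-1)=\lambda_n-\lambda_k$. Apply the case $r=1$ to $\partial_\be f$, $\partial_\be g$ and the measure $x^\nu d\mu_a$, and sum over $\be$. This shows that passing from order $k$ to order $k+1$ multiplies the left side by $\lambda_n-\lambda_k$.
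\end{proof}

The Bernstein--Durrmeyer operators are
$$
M_nf(x)=M_n^af(x):=\sum_{|\ell|=n}\binom n\ell x^\ell\int f\,d\mu_{a+\ell}.
$$
They are self-adjoint Markov operators, and $M_n$ acts on $\CV_j(a)$ as multiplication by
\begin{equation}\label{eq:eig}
\frac{[n]_j}{(n+\theta)_j}=\prod_{i>n}\Big(1-\frac{\lambda_j}{\lambda_i}\Big);
\end{equation}
see \cite{BSX,Di}. In particular $M_n\to I$ strongly on $L^p$, and $e^{-tL}=\lim_nM_n^{\lfloor nt\rfloor}$ is a symmetric Markov semigroup. Let $\CC$ be the set of operators $\sum_jb_jM_j$ with $b_j\ge0$ and $\sum_jb_j\le1$. By \eqref{eq:eig}, $M_j-M_{j-1}=\lambda_j^{-1}LM_j$. Since $\lambda_j\ge j(j-1)$, it follows that on polynomials
\begin{equation}\label{eq:tel}
I-M_n=n^{-1}LA_n,\qquad A_n:=n\sum_{j>n}\lambda_j^{-1}M_j\in\CC .
\end{equation}

Let $X$ have law $\mu_a$. Given $X$, let $Z_1,Z_2,\dots$ be independent, each equal to $i$ with probability $X_i$. Let $\CF_n$ be generated by $Z_1,\dots,Z_n$, and write $\EE_n$ and $\EE_X$ for conditional expectation given $\CF_n$ and given $X$. If $N_i$ counts the occurrences of $i$ among $Z_1,\dots,Z_n$, then the law of $X$ given $\CF_n$ is $\mu_{a+N}$. Identifying $f$ with $f(X)$, we therefore have
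$$
M_nf=\EE_X\EE_nf .
$$

We use two groups of classical results. In both, the constants depend only on $p$.

(A) \emph{Martingale inequalities} \cite{Bu,St}. These are Doob's maximal inequality, Burkholder's inequality $\|(d_k)_k\|_p\lesssim\|\sum_kd_k\|_p$ for Hilbert space valued martingale differences, and Stein's inequality
$$
\|(\EE[g_k|\mathcal G_k])_k\|_p\lesssim\|(g_k)_k\|_p
$$
for $\sigma$-algebras $\mathcal G_k$ taken from a monotone family. Stein's inequality and convexity give
\begin{equation}\label{eq:Rb}
\|(B_kg_k)_k\|_p\lesssim\|(g_k)_k\|_p,\qquad B_k\in\CC .
\end{equation}

(B) \emph{The multiplier theorem} \cite{Co,CD}. If $e^{-tA}$ is a symmetric Markov semigroup and $F$ is bounded and holomorphic for $\operatorname{Re}z>0$, then $\|F(A)\|_{p\to p}\lesssim\sup|F|+|F(0)|$. Here $F(0)$ is the value assigned on the kernel of $A$.

For $n\ge2r$, define $\bM_n$ on vector functions $u=(u_\be)$ by
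$$
(\bM_nu)_\be:=c_n\,x^{\nu/2}M_{n-2r}^{a+\nu}\big(x^{-\nu/2}u_\be\big),\qquad c_n:=\frac{[n-r]_r}{(n-r+\theta)_r}.
$$
Comparing eigenvalues by means of \eqref{eq:shift} and \eqref{eq:eig}, we get for polynomials $f$
\begin{equation}\label{eq:comm}
\nabla^rM_{n-r}f=\bM_n\nabla^rf .
\end{equation}
Put $n_0:=4r+\lceil\theta\rceil$ and $n_k:=2^kn_0$. The next proposition is proved in Section~\ref{sec:4}. Its parts (ii) and (iii) are the two vector-valued estimates, and all sequences in it are finite.

\begin{prop}\label{prop:key}
{\rm(i)} For $n\ge n_0$, each component of $\bM_n$ has norm $\lesssim1$ on $L^p(\mu_a)$.

{\rm(ii)} For integers $m_k\ge n_0$ and $0\le m_k'\le m_k$,
$$
\big\|\big(m_k^{-r/2}\,\nabla^rM_{m_k-r}M_{m_k'}g_k\big)_k\big\|_p\lesssim\|(g_k)_k\|_p .
$$

{\rm(iii)} If $a_i\le1$ for all $i$, then
$$
\Big\|\sum_{k\ge0}(\bM_{n_{k+1}}-\bM_{n_k})u_k\Big\|_p\lesssim\|(u_k)_k\|_p .
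$$
\end{prop}

Derivatives of functions in $L^p$ are understood as distributions in the interior of $\triangle$. We say that $L^{r/2}f\in L^p$ if multiplying the $n$-th term of the orthogonal expansion of $f$ by $\lambda_n^{r/2}$ gives the expansion of a function in $L^p$.

\begin{lem}\label{lem:dense}
Let $f\in L^p(\mu_a)$, and let $D$ be $L^{r/2}$ or one of the operators $x^{\nu/2}\partial_\be$. If $Df\in L^p(\mu_a)$, then $DM_nf\to Df$ in $L^p(\mu_a)$.
\end{lem}

\begin{proof}
The operator $L^{r/2}$ commutes with $M_n$, which settles the first case.

Let $D=x^{\nu/2}\partial_\be$ and $\Theta=x^\nu\varpi_aq$, with $q$ a polynomial. Let $\zeta_\varepsilon(x)=\prod_i\zeta(x_i/\varepsilon)$, where $\zeta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. As $\partial_\be$ differentiates at most $\nu_i$ times in $x_i$, we have $|\partial_\be(\zeta_\varepsilon\Theta)|\le C\varpi_a$ uniformly in $\varepsilon$. Dominated convergence gives $\int\Theta\,\partial_\be f\,dx=(-1)^r\int f\,\partial_\be\Theta\,dx$. After this integration by parts, both sides of the $\be$-component of \eqref{eq:comm} depend continuously on $f\in L^1(\mu_a)$. Hence that component of \eqref{eq:comm} holds for our $f$.

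The $\be$-component of $\bM_n$ tends to the identity on the dense set of functions $x^{\nu/2}q$. By Proposition~\ref{prop:key}(i), it does so on all of $L^p$.
\end{proof}

\section{Equivalence of norms and $K$-functionals}

\begin{thm}\label{thm:main}
Let $r\ge1$ and $1<p<\infty$. There is a constant $c=c(p,r)$ such that, for every $d\ge1$, every $a\in(0,\infty)^{d+1}$ and every polynomial $f$,
\begin{align}
\|\nabla^rf\|_p&\le c\big(\|L^{r/2}f\|_p+\sigma^{r/2}\|f\|_p\big),\label{eq:up}\\
\|L^{r/2}f\|_p&\le c\big(\|\nabla^rf\|_p+\sigma^{r/2}\|f\|_p\big),\label{eq:low}\\
\|\nabla^rf\|_p&\le c\,(1+\theta^{-1})^{r/2}\|L^{r/2}f\|_p.\label{eq:hom}
\end{align}
\end{thm}

\begin{proof}
We first reduce to the case where all $a_i\le1$. Write each $a_i$ as a sum of parameters not exceeding $1$, and let $\pi$ map the resulting larger simplex to $\triangle$ by adding the coordinates in each group. Then $\pi$ carries the new measure to $\mu_a$, and $\theta$ is unchanged. Moreover $|\nabla^r(f\circ\pi)|=|\nabla^rf|\circ\pi$. The formula $L_e=-x_ix_j\partial_e^2-(a_ix_j-a_jx_i)\partial_e$ shows that the new operator maps $f\circ\pi$ to $(Lf)\circ\pi$. So we may assume $a_i\le1$.

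\emph{Proof of \eqref{eq:up}.} Let $\Phi$ be the polynomial with $\Phi(0)=0$, $\Phi(1)=1$ and $\Phi'(z)=\beta z^2(1-z)^r$, where $\beta$ is a constant. Put $U_k:=M_{n_k-r}$, and $V_k:=(1-s)U_k+sU_{k+1}$ for $0\le s\le1$. These operators commute, so
$$
\Phi(U_K)f=\Phi(U_0)f+\beta\int_0^1\sum_{k<K}(U_{k+1}-U_k)V_k^2(I-V_k)^rf\,ds .
$$
As $K\to\infty$, the left side tends to $f$ within a finite-dimensional space. Since $z^2$ divides $\Phi$, Proposition~\ref{prop:key}(ii) gives $\|\nabla^r\Phi(U_0)f\|_p\lesssim\sigma^{r/2}\|f\|_p$.

Now fix $s$. The operator $V_k^2$ is a convex combination of $U_k^2$, $U_{k+1}U_k$ and $U_{k+1}^2$. By \eqref{eq:comm} and parts (iii) and (ii) of Proposition~\ref{prop:key},
\begin{align*}
\Big\|\nabla^r\sum_{k<K}(U_{k+1}-U_k)V_k^2(I-V_k)^rf\Big\|_p&\lesssim\big\|\big(\nabla^rV_k^2(I-V_k)^rf\big)_{k<K}\big\|_p\\
&\lesssim\big\|\big(t_k^{-r/2}(I-V_k)^rf\big)_{k<K}\big\|_p,
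\end{align*}
where $t_k:=2/n_k$. By \eqref{eq:tel}, $I-V_k=t_kLB_k$ with $B_k\in\CC$. Put $J_k:=(I+t_kL)^{-1}$. Then $t_kLJ_k=I-J_k$, and hence
\begin{equation}\label{eq:factor}
I-V_k=(I-V_k+B_k)(I-J_k).
\end{equation}
By \eqref{eq:Rb}, the last norm is therefore
$$
\lesssim\big\|\big(t_k^{-r/2}(I-J_k)^rf\big)_{k<K}\big\|_p=\big\|\big(\psi(t_kL)L^{r/2}f\big)_{k<K}\big\|_p,\qquad\psi(z):=\frac{z^{r/2}}{(1+z)^r}.
$$
The sums $\sum_k\pm\psi(t_kz)$ are uniformly bounded for $\operatorname{Re}z\ge0$. By (B) and Khintchine's inequality, this norm is $\lesssim\|L^{r/2}f\|_p$. This proves \eqref{eq:up}.

\emph{Proof of \eqref{eq:low}.} For a polynomial $h$, put $g:=(L+\sigma)^{-r/2}h$. By \eqref{eq:up} for the conjugate exponent $p'$ and by (B), we have $\|\nabla^rg\|_{p'}\lesssim\|h\|_{p'}$. Lemma~\ref{lem:L2} and duality give
$$
\|\Lambda(L)(L+\sigma)^{-r/2}f\|_p\lesssim\|\nabla^rf\|_p .
$$
Let $b(z):=\Lambda(z)(z+\sigma)^{-r}$. Since $\lambda_k\lesssim\sigma$ for $k<r$, we have $|1-b(z)|\lesssim\sigma/|z+\sigma|\le1$ for $\operatorname{Re}z\ge0$. Write
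$$
z^{r/2}=\Big[\Big(\frac z{z+\sigma}\Big)^{r/2}\sum_{j<r}(1-b(z))^j\Big]\Lambda(z)(z+\sigma)^{-r/2}+z^{r/2}(1-b(z))^r .
$$
In modulus, the bracket is $\lesssim1$ and the last term is $\lesssim\sigma^{r/2}$. So (B) gives \eqref{eq:low}.

\emph{Proof of \eqref{eq:hom}.} We may assume $\int f\,d\mu_a=0$. The operator $g\mapsto e^{-tL}g-\int g\,d\mu_a$ has norm $e^{-\theta t}$ on $L^2$, and norm at most $2$ on $L^1$ and $L^\infty$. Its norm on $L^p$ is thus at most $2e^{-c_p\theta t}$ with $c_p>0$. Integrating against $t^{r/2-1}dt$ gives $\|f\|_p\lesssim\theta^{-r/2}\|L^{r/2}f\|_p$. Insert this in \eqref{eq:up}.
\end{proof}

\begin{rem}
For $r\ge2$, the term $\sigma^{r/2}\|f\|_p$ in \eqref{eq:low} has the right order when $\theta\ge1$, as $f\in\CV_1(a)$ shows. The constant in \eqref{eq:hom} cannot stay bounded as $\theta\to0$. Indeed, for $d=r=1$, $a=(\varepsilon,\varepsilon)$ and $f=x_1-\frac12$, the norm $\|\nabla f\|_p$ is of order $\varepsilon^{1/p}$, while $\|L^{1/2}f\|_p\le\varepsilon^{1/2}$. The ratio is unbounded when $p>2$.
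\end{rem}

The mixed derivatives can be discarded if the constant is allowed to depend on $d$. It still does not depend on the weight.

\begin{thm}\label{thm:edge}
Theorem~\ref{thm:main} remains true with $\sum_e\|\phi_e^r\partial_e^rf\|_p$ in place of $\|\nabla^rf\|_p$, with a constant $c=c(p,r,d)$.
\end{thm}

\begin{proof}
Each $\phi_e^r\partial_e^rf$ is a component of $\nabla^rf$, and for $r=1$ there are no others. So only \eqref{eq:low} with $r\ge2$ needs proof.

Let $e=(i,j)$. Under $\mu_a$, the variable $t=x_i/(x_i+x_j)$ has a beta distribution with parameters $(a_i,a_j)$ and is independent of the coordinates $x_l$, $l\ne i,j$. When those are fixed, $L_e$ is the corresponding one-dimensional operator in $t$, and $\phi_e^r\partial_e^r=(t(1-t))^{r/2}\partial_t^r$. Hence $e^{-sL_e}$ is a symmetric Markov semigroup. Applying \eqref{eq:low} with $d=1$ on each fibre gives
\begin{equation}\label{eq:fibre}
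\|L_e^{r/2}f\|_p\lesssim\|\phi_e^r\partial_e^rf\|_p+\sigma^{r/2}\|f\|_p .
\end{equation}

The operator $L_e$ is symmetric and does not raise degrees. It therefore preserves each $\CV_n(a)$ and commutes with $L$. Consider the entire function $F(z):=L_e^zL^{r/2-z}f$, where the multiplier is set equal to zero on the kernel of $L_e$. By (B), for real $y$,
$$
\|F(iy)\|_p\lesssim e^{\pi|y|}\|L^{r/2}f\|_p,\qquad\|F(\tfrac r2+iy)\|_p\lesssim e^{\pi|y|}\|L_e^{r/2}f\|_p .
$$
The three lines theorem, applied to $e^{z^2}F(z)$, yields
$$
\|L_eL^{r/2-1}f\|_p\lesssim\|L^{r/2}f\|_p^{1-2/r}\|L_e^{r/2}f\|_p^{2/r}.
$$
Summing over $e$ and using $L=\sum_eL_e$, we obtain $\|L^{r/2}f\|_p^{2/r}\lesssim\sum_e\|L_e^{r/2}f\|_p^{2/r}$. Now apply \eqref{eq:fibre}.
\end{proof}

Let $K_r^\nabla(f;t)_p:=\inf_g\{\|f-g\|_p+t^r\|\nabla^rg\|_p\}$.

\begin{cor}\label{cor:K}
Let $1<p<\infty$ and $f\in L^p(\mu_a)$. The following are equivalent: $L^{r/2}f\in L^p$; $\nabla^rf\in L^p$; $\phi_e^r\partial_e^rf\in L^p$ for all $e$. Theorems~\ref{thm:main} and~\ref{thm:edge} hold for all such $f$. Furthermore, for every $f\in L^p(\mu_a)$ and $0<t\le\sigma^{-1/2}$,
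$$
c^{-1}(1+\theta^{-1})^{-r/2}K_r^\nabla(f;t)_p\le K_r(f;t)_p\le c\big(K_r^\nabla(f;t)_p+\sigma^{r/2}t^r\|f\|_p\big)
$$
with $c=c(p,r)$. The same holds for $K_r^*$ in place of $K_r^\nabla$, with $c=c(p,r,d)$.
\end{cor}

\begin{proof}
Under any one of the three conditions, Lemma~\ref{lem:dense} shows that the polynomials $M_nf$ converge to $f$ in the corresponding graph norm. By the two theorems they form a Cauchy sequence in the other two graph norms. The operators involved are closed, so the first two assertions follow. For the last, apply the theorems to the function $g$ in the infimum, and use $\|g\|_p\le\|f\|_p+\|f-g\|_p$.
\end{proof}

For $d=p=2$ this recovers the comparison in \cite{FKX}. In general, it transfers estimates known for $K_r$, such as those in \cite{X05,DP}, to $K_r^*$, up to a multiple of $t^r\|f\|_p$.

Next we let the dimension be infinite. Let $\mathsf a$ be a measure of total mass $\theta\in(0,\infty)$ on a Polish space $S$, and let $\xi$ be the Dirichlet process with parameter $\mathsf a$. This is the random probability measure such that $(\xi(S_i))_i$ has law $\mu_a$, with $a_i=\mathsf a(S_i)$, for every finite Borel partition $(S_i)$ into sets of positive mass. A \emph{cylinder polynomial} is a function $F(\xi)=f((\xi(S_i))_i)$ with $f$ a polynomial. The Fleming--Viot generator acts on such functions as $-\frac12\mathcal L$, where $\mathcal LF:=(Lf)((\xi(S_i))_i)$; see \cite{EK}. Put
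$$
D^rF(\xi;z_1,\dots,z_r):=\partial_{t_1}\cdots\partial_{t_r}F\Big(\xi+\sum_jt_j(\delta_{z_j}-\xi)\Big)\Big|_{t=0},
$$
and let $|D^rF|(\xi)$ be the norm of this function in $L^2(\xi^{\otimes r})$.

\begin{cor}\label{cor:FV}
For $1<p<\infty$ and all cylinder polynomials $F$, the quantities
$$
\|\mathcal L^{r/2}F\|_p+\sigma^{r/2}\|F\|_p\qquad\text{and}\qquad\big\||D^rF|\big\|_p+\sigma^{r/2}\|F\|_p
$$
are equivalent, with constants depending only on $p$ and $r$. In particular, the two completions coincide.
\end{cor}

\begin{proof}
Use the identity $\sum_{i<j}x_ix_j|v_i-v_j|^2=\sum_ix_i|v_i-\sum_jx_jv_j|^2$ in each of the $r$ indices. It gives $|D^rF|=|\nabla^rf|$, and Theorem~\ref{thm:main} applies.
\end{proof}

Finally, the same functionals give the exact order of approximation by the polynomials $f-(I-M_n)^rf$, which have degree at most $n$. Strong converse inequalities for $M_n$ go back to \cite{CDI,KZ}, and we follow the scheme of Ditzian and Ivanov \cite{DI}. The point here is the uniformity in $d$ and $a$.

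\begin{thm}\label{thm:strong}
Let $r\ge1$ and $1<p<\infty$. There is $c=c(p,r)$ such that, for all $d$, $a$, $n\ge\theta+7$ and $f\in L^p(\mu_a)$,
$$
c^{-1}K_{2r}(f;n^{-1/2})_p\le\|(I-M_n)^rf\|_p\le c\,K_{2r}(f;n^{-1/2})_p .
$$
\end{thm}

\begin{proof}
By density we may take $f$ to be a polynomial. Put $M:=M_n$, $H:=L/n$ and $J:=(I+H)^{-1}$. Then $J$ is a contraction on $L^p$, and $HJ=I-J$. The upper bound follows from \eqref{eq:tel}, which gives $\|(I-M)^rf\|_p\le2^r\|f-g\|_p+\|H^rg\|_p$.

For the lower bound, choose a polynomial $Q$ such that $z^r$ divides $Q$ and $(1-z)^r$ divides $1-Q$. Taking $g=Q(J)f$ gives $K_{2r}(f;n^{-1/2})_p\lesssim\|(I-J)^rf\|_p$. It therefore suffices to write $I-J=T(I-M)$, where $T$ commutes with $M$ and $\|T\|_{p\to p}\lesssim1$.

Let $\kappa:=n\sum_{j>n}\lambda_j^{-1}$. Since $\lambda_j\le2j^2$ for $j>n$, we have $\frac14\le\kappa\le1$. Applying \eqref{eq:tel} to each $M_j$ in the definition of $A_n$ gives $A_n=\kappa I-HA'$ with $A'\in\CC$. By \eqref{eq:eig}, $\|HM^k\|_{2\to2}\le4/k$. By \eqref{eq:low} and Proposition~\ref{prop:key}(ii), both with order $2$, we have $\|HM^k\|_{q\to q}\le C_q$ for $k\ge2$ and $1<q<\infty$. By interpolation there is $k=k(p)$ with $\|HM^k\|_{p\to p}\le\frac18$. Then
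$$
B:=\kappa(I-M^k)+M^kA_n=\kappa I-HM^kA'
$$
has an inverse of norm at most $8$. Since $(I-J)A_n=J(I-M)$, we can take $T:=B^{-1}\big[\kappa(I-J)\sum_{i<k}M^i+M^kJ\big]$.
\end{proof}

\section{A family of martingale estimates}\label{sec:4}

This section proves Proposition~\ref{prop:key}. Fix $\be$ and $n\ge n_0$. With the counts $N_i$ of Section~2, put
$$
P_n:=\frac{\prod_i[N_i]_{\nu_i}}{[n]_{2r}},\qquad w_n:=\Big(\frac{P_n}{X^\nu}\Big)^{1/2},\qquad\chi_n:=1_{\{P_n>0\}},\qquad\rho:=\min_{i:\nu_i>0}X_i .
$$
All four depend on $\be$. When applied to a vector $u=(u_\be)$, they act componentwise. List the endpoints of $e_1,\dots,e_r$ as $i_1,\dots,i_{2r}$. Then $P_n$ is the proportion of tuples of distinct indices $j_1,\dots,j_{2r}\le n$ with $Z_{j_s}=i_s$ for all $s$. Hence $\EE_Xw_n^2=1$. From $\binom nNx^NP_n=x^\nu\binom{n-2r}{N-\nu}x^{N-\nu}$ we obtain
\begin{equation}\label{eq:rep}
\bM_nu=c_n\,\EE_X\big[w_n\,\EE_n(w_nu)\big].
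\end{equation}
Note that $0\le1-c_n\lesssim\sigma/n$.

Let $Y$ be a copy of $X$ that is conditionally independent of $X$ given $\CF_n$. The joint law of $X$, $Y$ and $Z_1,\dots,Z_n$ is symmetric in $X$ and $Y$, and $\EE_Xg(Y)=M_ng(X)$. Let $w_n'$ be $w_n$ with $X$ replaced by $Y$, and define
$$
R_n:=c_nw_nw_n'-\chi_n,\qquad R_n':=\chi_n-\chi_{n/2},
$$
the latter for even $n\ge2n_0$. Both are symmetric in $X$ and $Y$.

\begin{lem}\label{lem:mom}
Let $0<\gamma<2$. Then $\EE_nw_n^\gamma\le C$, where $C$ depends only on $\gamma$ and $r$. If all $a_i\le1$ and $R$ is $R_n$ or $R_n'$, then $\EE_X|R|^\gamma\le C$ and
\begin{equation}\label{eq:small}
\EE_X|R|\lesssim\Big(\min\Big\{n\rho,\frac1{n\rho}\Big\}+\frac\sigma n\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
On $\{\chi_n=0\}$ we have $w_n=0$. On $\{\chi_n=1\}$ we have $N_i\ge\nu_i$ for all $i$, and the moments of $\mu_{a+N}$ give
$$
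\EE_nw_n^\gamma=P_n^{\gamma/2}\,\frac{\Gamma(n+\theta)}{\Gamma(n+\theta-\gamma r)}\prod_{i:\nu_i>0}\frac{\Gamma(N_i+a_i-\gamma\nu_i/2)}{\Gamma(N_i+a_i)} .
$$
The ratio $z^b\Gamma(z-b)/\Gamma(z)$ and its reciprocal are $1+O(1/z)$, uniformly for $z\ge1$ and $0\le b\le\min\{2r,\gamma z/2\}$. With $N_*:=\min_{i:\nu_i>0}N_i$, it follows that
$$
\EE_nw_n^\gamma=\bigg(\frac{(n+\theta)^{2r}}{[n]_{2r}}\prod_{i:\nu_i>0}\frac{[N_i]_{\nu_i}}{(N_i+a_i)^{\nu_i}}\bigg)^{\gamma/2}\big(1+O(1/N_*)\big).
$$
This is bounded because $n\ge4r+\theta$. Consequently $\EE_X(w_nw_n')^\gamma=\EE_X[w_n^\gamma\,\EE_nw_n^\gamma]\le C$, which gives $\EE_X|R|^\gamma\le C$.

Now let all $a_i\le1$. On $\{\chi_n=1\}$ the last display equals $1+O(\eta)$, where $\eta:=1/N_*+\sigma/n$. Taking $\gamma=\frac12$ and $\gamma=1$, we find $\EE_n(\sqrt{w_n}-1)^2\lesssim\eta$ there. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:post}
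\EE_n|w_n-\chi_n|\lesssim\chi_n\eta^{1/2}.
\end{equation}

If $n\rho\le2$, then \eqref{eq:small} follows from $\EE_X\chi_n\le n\rho$ and $\EE_Xw_n\le(\EE_X\chi_n)^{1/2}$.

Suppose $n\rho>2$. Write $\EE_Xw_n^4$ as an average over pairs of $2r$-tuples of indices. A pair sharing $s$ indices contributes at most $\rho^{-s}$, and the proportion of such pairs is at most $1$ for $s=0$ and $\lesssim n^{-s}$ for $s\ge1$. Thus $\EE_X(w_n^2-1)^2\lesssim1/(n\rho)$, and likewise for $n/2$ in place of $n$. Since $0\le R_n'\le|w_{n/2}^2-1|$, this proves \eqref{eq:small} for $R_n'$. For $R_n$ we use
$$
|R_n|\le(1-c_n)w_nw_n'+w_n|w_n'-\chi_n|+|w_n^2-1| .
$$
The first and last terms obey the required bound. By \eqref{eq:post} and $\EE_Xw_n^2=1$, the middle term contributes $\lesssim(\EE_X\chi_n\eta)^{1/2}$. Finally, $\EE_X(N_i+1)^{-1}\le1/(nX_i)$ gives $\EE_X\chi_n\eta\lesssim1/(n\rho)+\sigma/n$.
\end{proof}

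The kernels $R_n$ have no uniformly bounded second moment available, so we need a form of Schur's test that uses only moments below two.

\begin{lem}\label{lem:schur}
Let $\CA,\CB$ be $\sigma$-algebras, and let $R$ be a random variable with $\EE[|R|^\gamma|\CA]\le C_\gamma$ for all $0<\gamma<2$ and $\EE[|R|\,|\CB]\le C_1$. Put $\epsilon_\CA:=\EE[|R|\,|\CA]$ and $\epsilon_\CB:=\EE[|R|\,|\CB]$. Let $\tau>1$ and $\delta:=\frac12(1-1/\tau)$. If $g$ is $\CB$-measurable and $W\ge0$ is $\CA$-measurable, then
$$
\EE\Big[W\epsilon_\CA^{-\delta}\,\big|\EE[Rg|\CA]\big|^2\Big]\le C\,\EE\Big[\epsilon_\CB^{\delta}\,|g|^2\,\EE[W^\tau|\CB]^{1/\tau}\Big],
$$
where $C$ depends only on $\tau$ and the $C_\gamma$. The left integrand is taken to be zero where $\epsilon_\CA=0$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$
|\EE[Rg|\CA]|^2\le\EE[|R|^{2-2\delta}|\CA]\;\EE[|R|^{2\delta}|g|^2|\CA].
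$$
H\"older's inequality between the exponents $1$ and $2-\delta$ bounds the first factor by $C\epsilon_\CA^{\delta/(1-\delta)}\le C\epsilon_\CA^\delta$. So the left side of the assertion is at most $C\,\EE[W|R|^{2\delta}|g|^2]$. Condition on $\CB$ and use $\EE[W|R|^{2\delta}|\CB]\le\epsilon_\CB^{2\delta}\,\EE[W^\tau|\CB]^{1/\tau}$.
\end{proof}

The third lemma, on Hoeffding projections, is due to Bourgain \cite{Bo}; see also \cite{Kw}. We include a proof of the form we need. For a function $G$ of finitely many independent variables $Z_j$, let $\mathsf E_j$ integrate out $Z_j$, and put $H_S:=\prod_{j\in S}(I-\mathsf E_j)\prod_{j\notin S}\mathsf E_j$.

\begin{lem}\label{lem:hoef}
For Hilbert space valued $G$, we have $\|(H_SG)_{|S|=r}\|_p\lesssim\|G\|_p$.
\end{lem}

\begin{proof}
Let $d_j$ be the martingale differences of $G$ with respect to $Z_1,Z_2,\dots$. Then $H_{\{j\}}G=\EE[d_j|Z_j,Z_{j+1},\dots]$, so the case $r=1$ follows from the inequalities of Stein and Burkholder. For general $r$, colour the indices with $r$ colours, and apply the case $r=1$ successively to the variables of each colour. This bounds the family of those $H_SG$ for which $S$ contains every colour. Under a uniformly random colouring, each $S$ has this property with probability $r!/r^r$. Average over colourings and use Minkowski's inequality.
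\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
(i) By \eqref{eq:rep} and Lemma~\ref{lem:mom}, each component of $\bM_n$ has a nonnegative symmetric kernel and maps the constant $1$ to a function that is $\lesssim1$. Interpolate between $L^1$ and $L^\infty$.

(ii) We first show that, for $\CF_{m_k}$-measurable vectors $\Gamma_k=(\Gamma_{k,\be})_\be$,
\begin{equation}\label{eq:Tstar}
\|(\EE_X[w_{m_k}\Gamma_k])_k\|_p\lesssim\|(\Gamma_k)_k\|_p .
\end{equation}
For $p\ge2$ this follows from $|\EE_X[w_{m_k}\Gamma_k]|^2\le\EE_X|\Gamma_k|^2$. For $p<2$ it is dual to the estimate
$$
\|(\EE_{m_k}[w_{m_k}u_k])_k\|_q\lesssim\|(u_k)_k\|_q,\qquad q=p'>2,
$$
for functions $u_k$ of $X$. To prove the latter, let $W\ge0$ have norm one in $L^{(q/2)'}$, and fix $1<\tau<(q/2)'$. Apply Lemma~\ref{lem:schur} to each component, with $\CA=\CF_{m_k}$, $\CB$ generated by $X$, $R=w_{m_k}$ and the weight $\EE_{m_k}W$. Since $\epsilon_\CA$ and $\epsilon_\CB$ are bounded, we get
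$$
\EE\big[W\,|\EE_{m_k}[w_{m_k}u_k]|^2\big]\lesssim\EE\big[|u_k|^2\,\widetilde W\big],\qquad\widetilde W:=\Big(\EE_X\sup_n(\EE_nW)^\tau\Big)^{1/\tau}.
$$
Doob's inequality gives $\|\widetilde W\|_{(q/2)'}\lesssim1$. Summing over $k$ proves \eqref{eq:Tstar}.

Put $F_k:=M_{m_k'}g_k$. By \eqref{eq:comm}, \eqref{eq:rep}, \eqref{eq:Tstar} and Stein's inequality, the left side in (ii) is
$$
\lesssim\big\|\big(m_k^{-r/2}w_{m_k}\nabla^rF_k\big)_k\big\|_p,\qquad\text{where}\quad|w_n\nabla^rF|^2=\sum_\be P_{n,\be}\,|\partial_\be F(X)|^2 .
$$
Let $G_k$ be the average of $\EE_{m_k'}g_k$ over all permutations of $Z_1,\dots,Z_{m_k}$. Then $F_k=\EE_XG_k$. These averages are conditional expectations with respect to the decreasing family of exchangeable $\sigma$-algebras. Two applications of Stein's inequality give
\begin{equation}\label{eq:G}
\|(G_k)_k\|_p\lesssim\|(g_k)_k\|_p .
\end{equation}

Condition on $X=x$, so that the $Z_j$ are independent. Drop the index $k$ and write $n=m_k$. By symmetry, $H_SG=h((Z_j)_{j\in S})$ for every $r$-element set $S\subset\{1,\dots,n\}$, with a single symmetric function $h$ that depends on $x$. Differentiating $F(x)=\sum_zG(z)x_{z_1}\cdots x_{z_n}$ shows that $\partial_\be F(x)/[n]_r$ is the alternating sum of $\EE_x[G|Z_1=z_1,\dots,Z_r=z_r]$ over the $2^r$ choices of endpoints $z_s$ of $e_s$. This conditional expectation differs from $h$ by terms each of which omits a variable, and such terms cancel in the alternating sum. Therefore
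$$
|\partial_\be F(x)|^2\le2^r[n]_r^2\sum_{z_1\in e_1,\dots,z_r\in e_r}|h(z_1,\dots,z_r)|^2 .
$$
Recall that $P_{n,\be}$ is an average over $2r$-tuples of distinct indices, and note that each tuple matches at most one $\be$. It follows that
$$
\sum_\be P_{n,\be}|\partial_\be F(x)|^2\le4^r[n]_r^2\binom nr^{-1}\sum_{|S|=r}|H_SG|^2\lesssim n^r\sum_{|S|=r}|H_SG|^2 .
$$
Apply Lemma~\ref{lem:hoef} to the vector $(G_k)_k$, integrate in $x$, and use \eqref{eq:G}. This proves (ii).

(iii) The operators $\bM_n$ are self-adjoint. So it suffices to prove, for every $1<p<\infty$, that
\begin{equation}\label{eq:LP}
\big\|\big((\bM_{n_{k+1}}-\bM_{n_k})u\big)_k\big\|_p\lesssim\|u\|_p .
\end{equation}
By \eqref{eq:rep}, $\bM_nu=\EE_X[\chi_n\EE_nu]+\EE_X[R_nu(Y)]$. Hence
\begin{align*}
(\bM_{n_{k+1}}-\bM_{n_k})u={}&\EE_X\big[\chi_{n_k}(\EE_{n_{k+1}}u-\EE_{n_k}u)\big]+\EE_X[R'_{n_{k+1}}u(Y)]\\
&+\EE_X[R_{n_{k+1}}u(Y)]-\EE_X[R_{n_k}u(Y)],
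\end{align*}
where in each term $Y$ is the copy belonging to the index of $R$ or $R'$. The first term satisfies \eqref{eq:LP} by Jensen's and Burkholder's inequalities, because $0\le\chi_{n_k}\le1$ in every component.

Let $\CE_ku:=\EE_X[Ru(Y)]$ be any one of the other three terms. This operator is self-adjoint. Put $\epsilon_k:=\EE_X|R|$, a function of $X$ that depends on $\be$. Since $n_k=2^kn_0\ge2^k\sigma$, the bound \eqref{eq:small} shows that
\begin{equation}\label{eq:sum}
\sum_k\epsilon_k^\delta\le C(\delta,r)\qquad\text{for every }\delta>0,
\end{equation}
uniformly in $X$ and $\be$.

Let $2<q<\infty$, let $W\ge0$ have norm one in $L^{(q/2)'}(\mu_a)$, and fix $1<\tau<(q/2)'$. The function $W^*:=\sup_n(M_nW^\tau)^{1/\tau}$ satisfies $\|W^*\|_{(q/2)'}\le C_q$ by Doob's inequality, since $M_n=\EE_X\EE_n$. Apply Lemma~\ref{lem:schur} with $\CA$ generated by $X$ and $\CB$ generated by $Y$. By Lemma~\ref{lem:mom} and the symmetry of $R$, each component satisfies
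$$
\int W\epsilon_k^{-\delta}\,|\CE_kv|^2\,d\mu_a\le C\int\epsilon_k^\delta\,|v|^2\,W^*\,d\mu_a,
$$
where $C$ depends only on $q$ and $r$. The weight $W^*$ is the same for all $k$ and $\be$. Summing over $k$ and $\be$ and using \eqref{eq:sum}, we obtain $\|(\CE_ku)_k\|_q\le C\|u\|_q$. On the other hand, \eqref{eq:sum} and the Cauchy--Schwarz inequality give, in each component,
$$
\Big|\sum_k\CE_ku_k\Big|^2\le C\sum_k\epsilon_k^{-\delta}|\CE_ku_k|^2 .
$$
The same weighted estimate then yields $\|\sum_k\CE_ku_k\|_q\le C\|(u_k)_k\|_q$. By duality, $\|(\CE_ku)_k\|_{q'}\le C\|u\|_{q'}$. The exponent $2$ follows by interpolation. This proves \eqref{eq:LP} for all $1<p<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} D. Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee, \emph{S\'em. Probab. XXI}, Lecture Notes in Math. 1247 (1987), 137--172.

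\bibitem{BSX} H. Berens, H. J. Schmid and Y. Xu, Bernstein--Durrmeyer polynomials on a simplex, \emph{J. Approx. Theory} 68 (1992), 247--261.

\bibitem{BX} H. Berens and Y. Xu, $K$-moduli, moduli of smoothness, and Bernstein polynomials on a simplex, \emph{Indag. Math. (N.S.)} 2 (1991), 411--421.

\bibitem{Bo} J. Bourgain, Walsh subspaces of $L^p$ product spaces, \emph{S\'eminaire d'analyse fonctionnelle 1979--1980}, \'Ecole Polytechnique.

\bibitem{Bu} D. L. Burkholder, Sharp inequalities for martingales and stochastic integrals, \emph{Ast\'erisque} 157--158 (1988), 75--94.

\bibitem{CD} A. Carbonaro and O. Dragi\v cevi\'c, Functional calculus for generators of symmetric contraction semigroups, \emph{Duke Math. J.} 166 (2017), 937--974.

\bibitem{CDI} W. Chen, Z. Ditzian and K. Ivanov, Strong converse inequality for the Bernstein--Durrmeyer operator, \emph{J. Approx. Theory} 75 (1993), 25--43.

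\bibitem{Co} M. Cowling, Harmonic analysis on semigroups, \emph{Ann. of Math.} 117 (1983), 267--283.

\bibitem{DD} F. Dai and Z. Ditzian, Littlewood--Paley theory and a sharp Marchaud inequality, \emph{Acta Sci. Math. (Szeged)} 71 (2005), 65--90.

\bibitem{DHW} F. Dai, H. Huang and K. Wang, Approximation by the Bernstein--Durrmeyer operator on a simplex, \emph{Constr. Approx.} 31 (2010), 289--308.

\bibitem{DKS} P. Diaconis, K. Khare and L. Saloff-Coste, Gibbs sampling, exponential families and orthogonal polynomials, \emph{Statist. Sci.} 23 (2008), 151--178.

\bibitem{Di} Z. Ditzian, Multidimensional Jacobi-type Bernstein--Durrmeyer operators, \emph{Acta Sci. Math. (Szeged)} 60 (1995), 225--243.

\bibitem{DI} Z. Ditzian and K. G. Ivanov, Strong converse inequalities, \emph{J. Anal. Math.} 61 (1993), 61--111.

\bibitem{DP} Z. Ditzian and A. Prymak, Convexity, moduli of smoothness and a Jackson-type inequality, arXiv:1403.3632.

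\bibitem{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, Fleming--Viot processes in population genetics, \emph{SIAM J. Control Optim.} 31 (1993), 345--386.

\bibitem{FKX} H. Feng, C. Krattenthaler and Y. Xu, Best polynomial approximation on the triangle, arXiv:1711.04756.

\bibitem{GX} Y. Ge and Y. Xu, Sharp Bernstein inequalities on simplex, arXiv:2307.01839.

\bibitem{GL} P. Graczyk, J.-J. Loeb, I. L\'opez, A. Nowak and W. Urbina, Higher order Riesz transforms, fractional derivatives, and Sobolev spaces for Laguerre expansions, \emph{J. Math. Pures Appl.} 84 (2005), 375--405.

\bibitem{KZ} H.-B. Knoop and X.-L. Zhou, The lower estimate for linear positive operators (I), \emph{Constr. Approx.} 11 (1995), 53--66.

\bibitem{Kw} S. Kwapie\'n, On Hoeffding decomposition in $L_p$, \emph{Illinois J. Math.} 54 (2010), 1205--1211.

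\bibitem{Me} P.-A. Meyer, Transformations de Riesz pour les lois gaussiennes, \emph{S\'em. Probab. XVIII}, Lecture Notes in Math. 1059 (1984), 179--193.

\bibitem{NS} A. Nowak and P. Sj\"ogren, Riesz transforms for Jacobi expansions, arXiv:0802.2369.

\bibitem{Sta} W. Stannat, On the validity of the log-Sobolev inequality for symmetric Fleming--Viot operators, \emph{Ann. Probab.} 28 (2000), 667--684.

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.

\bibitem{Wr} B. Wr\'obel, Dimension-free $L^p$ estimates for vectors of Riesz transforms associated with orthogonal expansions, arXiv:1701.01889.

\bibitem{X05} Y. Xu, Weighted approximation of functions on the unit sphere, \emph{Constr. Approx.} 21 (2005), 1--28.

\end{thebibliography}

\end{document}
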